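# The optimal fourth moment–influence theorem for Rademacher chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döbler and Krokowski bounded the distance from a normalized Rademacher chaos to the normal law by $C_m(\sqrt{|\kappa_4|}+\sqrt{\sup_k\tau_k})$, where the $\tau_k$ are the influences. For success probabilities bounded away from 0 and 1, we replace this by $|\kappa_3|+|\kappa_4|+\sum_k\tau_k^{3/2}$, in both the Kolmogorov and the Wasserstein distance, and we prove a converse. The upper bound comes from an Edgeworth expansion valid for every degenerate $U$-statistic with a finite fourth moment. We also show that for strongly biased sequences the influence term can be deleted altogether.

## 1. Introduction

### Setting

Let $X=(X_k)_{k\ge1}$ be independent random variables, and let $E_k$ denote integration over $X_k$. Let $\mathcal H_m$ be the space of *degenerate $U$-statistics of order $m$*. These are the $L^2$ sums $F=\sum_{|J|=m}F_J$ in which $F_J$ depends only on $(X_k)_{k\in J}$ and $E_kF_J=0$ for $k\in J$.

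In the *Rademacher case*, $P(X_k=1)=p_k$ and $P(X_k=-1)=q_k=1-p_k$. Then $\mathcal H_m$ is the $m$-th Rademacher chaos: $F_J=c_J\prod_{k\in J}Y_k$, where $Y_k$ is $X_k$ standardized. We write $D_k=\partial/\partial Y_k$ and $D_S=\prod_{k\in S}D_k$.

Throughout, $m\ge1$, $F\in\mathcal H_m\cap L^4$ and $EF^2=1$. Put
$$\kappa_3=EF^3,\qquad \kappa_4=EF^4-3,\qquad \tau_k=\sum_{J\ni k}EF_J^2,$$
$$\tau_*=\sup_k\tau_k,\qquad \delta=\sum_k\tau_k^2,\qquad \Lambda=\sum_k\tau_k^{3/2}.$$
In the notation of [DK], $\tau_k=(m!)^2\mathrm{Inf}_k(f)$. Since $\sum_k\tau_k=m$ and $\tau_k\le 1$, we have $\delta\le\min(\Lambda,m\tau_*)$ and $\Lambda\le m\sqrt{\tau_*}$.

Let $X'$ be an independent copy of $X$. Let $F^{(k)}$ be $F$ with $X_k$ replaced by $X_k'$, and let $\Delta_k=F^{(k)}-F$. The *Lyapunov ratios* are
$$L_r=\frac1{2m}\sum_kE|\Delta_k|^r .$$
We have $L_2=1$, so $L_3\le\sqrt{L_4}$. In the Rademacher case, $L_r=\frac1m\sum_k(p_kq_k)^{1-r/2}E|D_kF|^r$.

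Let $N$ be standard normal with distribution function $\Phi$, and let $H_j$ be the monic Hermite polynomials. We write $d_K$ and $d_W$ for the Kolmogorov and Wasserstein distances between $F$ and $N$. The letter $C$ and the symbol $O(\cdot)$ involve only **absolute** constants. Finally, $\ell_m=\sqrt{1+\log m}$.

### Previous results

The main theorem of Döbler and Krokowski [DK] gives, for Rademacher chaos,
$$d_K+d_W\le C_m\big(\sqrt{|\kappa_4|}+\sqrt{\tau_*}\big).\tag{1}$$
They also show that the influence term cannot be dropped in general. Simpler proofs were given by Zheng [Z1] for $d_W$ and by Eichelsbacher, Rednoß, Thäle and Zheng [ERTZ] for $d_K$. The explicit coefficients of $\sqrt{\tau_*}$ in [DK, Z1] exceed $\big(\binom{2m}m(m-1)!\big)^{1/2}$.

For degenerate $U$-statistics, (1) is due to Döbler and Peccati [DP1] for $d_W$. For $d_K$ it is due to Döbler [D], who obtained $d_K\le11.9\sqrt{|\kappa_4|}+C_m\sqrt{\tau_*}$; see also [PS]. On Poisson chaos, $d_K\le15.6\sqrt{\kappa_4}$ [DP2, Z2]. To my knowledge these square-root bounds are the best general fourth moment bounds in the discrete settings.

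On a fixed *Gaussian* chaos, the exact rate is $\max(|\kappa_3|,\kappa_4)$. This is the optimal fourth moment theorem of [BBNP, NP]. Mansanarez, Poly and Swan [MPS] extended it to Edgeworth expansions for diffusive Markov chaoses, and treated homogeneous sums under a moment-matching condition. Transferring the Gaussian result to Rademacher chaos by the invariance principle [MOO] costs an error $\tau_*^{c/m}$ in $d_K$, which is far larger than the influence term in (1).

### New results

**Theorem 1 (optimal rate).** *Let $F$ be a Rademacher chaos with all $p_k\in[b,1-b]$, where $b>0$. Then*
$$d_K+d_W\le C\big(|\kappa_3|+\ell_m|\kappa_4|\big)+K_b^m\Lambda,\tag{2}$$
*where $K_b$ depends only on $b$. Conversely,*
$$|\kappa_3|+|\kappa_4|\le C_{m,b}\big(\min(d_K,d_W)+\Lambda\big).\tag{3}$$

Thus $d_K+\Lambda$, $d_W+\Lambda$ and $|\kappa_3|+|\kappa_4|+\Lambda$ are comparable, with constants depending only on $m$ and $b$. For $m=1$, $\Lambda=\sum|c_k|^3$ is the classical Berry–Esseen term.

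**Theorem 2 (arbitrary biases and degenerate $U$-statistics).** *Let $X$ be any independent sequence, and put $\eta=|\kappa_4|+4^m\delta$. If $h=\mathbf 1_{(-\infty,z]}$ or $h$ is 1-Lipschitz, then*
$$\Big|Eh(F)-Eh(N)-\frac{\kappa_3}6E[H_3(N)h(N)]\Big|\le C(\ell_m\eta+L_3).\tag{4}$$
*If instead $h\in C^4$ and $\|h^{(4)}\|_\infty\le1$, then (4) holds without the term $L_3$. Moreover,*
$$d_K+d_W\le C\min\big\{|\kappa_3|+\ell_m\eta+L_3,\ \sqrt\eta\,\big\}.\tag{5}$$

Since $\sqrt\eta\le\sqrt{|\kappa_4|}+2^m\sqrt{m\tau_*}$, the bound (5) contains (1) in full generality. It also lowers the influence coefficient from factorial to exponential size.

**Theorem 3 (no influence term under strong bias).** *Let $F$ be a Rademacher chaos with $p_kq_k\le1/(16m)$ for all $k$. Then $\kappa_4\ge0$, and Theorem 2 holds with $\eta$ replaced by $\kappa_4$. In particular,*
$$d_K+d_W\le C\sqrt{\kappa_4}.$$
*Furthermore, the distance $\zeta=\sup\{|Eh(F)-Eh(N)|:h\in C^4,\ |h'''(0)|\le1,\ \|h^{(4)}\|_\infty\le1\}$ satisfies*
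$$\tfrac1{24}\max(|\kappa_3|,\kappa_4)\le\zeta\le C(|\kappa_3|+\ell_m\kappa_4).\tag{6}$$
*The estimate (6) also holds for every unit-variance $F\in L^4$ in the $m$-th Poisson chaos.*

In [DK, Z1], an influence-free theorem is obtained only for $m=1$. Section 6 shows that (2) can improve the rate in (1) quadratically, and that the coefficient of $\Lambda$ must grow exponentially in $m$.

### Reduction to finitely many variables

The variables $F_n=E[F\mid X_1,\dots,X_n]$ lie in $\mathcal H_m$ and converge to $F$ in $L^4$. By Jensen's inequality, their influences and Lyapunov ratios are at most those of $F$. The cumulants of $F_n/\|F_n\|_2$ converge to those of $F$. So do $d_W$ and, since $\Phi$ is Lipschitz, $d_K$.

Hence all the stated inequalities pass to the limit. For indicators in (4), one first takes $z$ to be a continuity point of the law of $F$ and then uses right-continuity. From now on there are finitely many $X_k$.

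## 2. The spectral decomposition of $F^2$

Let $E'$ denote integration over $X'$. The self-adjoint operator
$$AG=\frac1m\sum_kE'(G^{(k)}-G)$$
acts on $\mathcal H_j$ as multiplication by $-j/m$. In particular, $AF=-F$. By exchangeability,
$$-E[G\,AH]=\mathcal E(G,H):=\frac1{2m}\sum_kE\big[(G^{(k)}-G)(H^{(k)}-H)\big].\tag{7}$$

Each $F_JF_{J'}$ lies in $L^2$ and depends on at most $2m$ variables. Therefore $F^2=1+\sum_{j=1}^{2m}U_j$ with $U_j\in\mathcal H_j$. Define
$$V_j=EU_j^2,\quad \lambda_j=1-\frac j{2m},\quad V=\sum_{j=1}^{2m-1}V_j,\quad v=\sum_{j=1}^{2m-1}\lambda_jV_j,\quad \varepsilon=2-V_{2m},$$
$$T=\frac1{2m}\sum_kE'\Delta_k^2,\qquad W=T-1,\qquad \Theta=V+L_4.$$

The next lemma is the standard spectral computation of [L, DP1, DK].

**Lemma 4.** *We have $W=\sum_{j=1}^{2m-1}\lambda_jU_j$. Consequently,*
$$E[FW]=\kappa_3/2,\qquad E[F^2W]=v,\qquad EW^2\le v\le V\le2mv.$$
*Moreover,*
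$$V=\kappa_4+\varepsilon,\qquad L_4=6v-2\kappa_4\le4\kappa_4+6\varepsilon\le4EF^4.\tag{8}$$

*Proof.* Expanding the square gives $A(F^2)=2FAF+2T$, so $T=F^2+\frac12A(F^2)$. This proves the formula for $W$, and its consequences follow by orthogonality. The identity $EF^4=1+V+V_{2m}$ gives $V=\kappa_4+\varepsilon$.

Next use $(y-x)(y^3-x^3)=\frac32(y-x)^2(x^2+y^2)-\frac12(y-x)^4$ in (7). This gives
$$EF^4=\mathcal E(F,F^3)=3E[F^2T]-\tfrac12L_4=3+3v-\tfrac12L_4.$$
The inequalities in (8) follow from $v\le V$ and $\varepsilon\le2$. ∎

**Lemma 5.** *We always have $\varepsilon\le4^m\delta$. In the Rademacher case we also have*
$$\varepsilon\le\delta+\sum_{S\ne\emptyset}E(D_SF)^4.\tag{9}$$

*Proof.* The top component is $U_{2m}=\sum_{J\cap J'=\emptyset}F_JF_{J'}$. By independence, it depends continuously on $F$ in $L^2$. We may therefore assume that $F$ is a finite sum
$$F=\sum_\alpha c_\alpha\prod_{(k,i)\in\alpha}e_{k,i}(X_k).$$
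Here $(e_{k,i})_i$ are centered orthonormal functions of $X_k$, and each $\alpha$ is a set of $m$ pairs with distinct first coordinates. Let $s(\alpha)$ be the set of these first coordinates.

Let $z_{k,i}$ be independent and uniform on the unit circle, and put $G=\sum_\alpha c_\alpha z^\alpha$. We estimate $E|G|^4$ in two ways by Parseval's identity.

First consider $|G|^2$, whose constant term is 1. If $s(\alpha)\cap s(\beta)=\emptyset$, the character $z^\alpha\bar z^\beta$ arises only from the pair $(\alpha,\beta)$. A union bound then gives
$$E|G|^4\ge1+\sum_{s(\alpha)\cap s(\beta)=\emptyset}c_\alpha^2c_\beta^2\ge2-\delta.$$

Next consider $G^2$. Its monomials of degree at most one in every block $(z_{k,i})_i$ have the same coefficients as $U_{2m}$, so they contribute $V_{2m}$. Its monomials of degree two in block $k$ add up to $G_k^2$, where $G_k=\sum_{s(\alpha)\ni k}c_\alpha z^\alpha$.

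A given monomial equals $z^\alpha z^\beta$ for at most $\binom{2m}m$ ordered pairs. By Cauchy–Schwarz, $E|G_k^2|^2\le\binom{2m}m\tau_k^2$. Hence
$$2-\delta\le V_{2m}+\binom{2m}m\delta,$$
and so $\varepsilon\le4^m\delta$.

In the Rademacher case each block has one variable. The monomials of $G^2$ in which exactly the variables of $S$ are squared come from the pairs with $J\cap J'=S$. Their coefficients are those of the projection of $(D_SF)^2$ onto $\mathcal H_{2m-2|S|}$. They therefore contribute at most $E(D_SF)^4$, which proves (9). ∎

**Lemma 6.** *We always have $\Theta\le7\eta$. For a Rademacher chaos with all $p_kq_k\le1/(16m)$, we have $\Theta\le33\kappa_4$.*

*Proof.* The first claim follows from (8) and Lemma 5.

For the second, we iterate (8) over derivatives, as is done on the Poisson space in [Z2]. By (8) and homogeneity, every chaos $G$ of order $d\le m$ satisfies
$$\sum_kE(D_kG)^4\le\frac1{16m}\sum_k\frac{E(D_kG)^4}{p_kq_k}\le\frac{4d}{16m}EG^4\le\frac14EG^4.$$
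Put $a_j=\sum_{|S|=j}E(D_SF)^4$. Taking $G=D_SF$ and summing over $|S|=j$ gives $(j+1)a_{j+1}\le a_j/4$. Thus $a_{j+1}\le a_j/8$ for $j\ge1$.

Also $\delta\le a_1\le L_4/16$, since $\tau_k=E(D_kF)^2$. By (9),
$$\varepsilon\le\Big(1+\frac87\Big)\frac{L_4}{16}\le\frac{L_4}7.$$
Now (8) gives $L_4\le4\kappa_4+\frac67L_4$. Hence $L_4\le28\kappa_4$ and $V=\kappa_4+\varepsilon\le5\kappa_4$. ∎

## 3. Jumps across a level

Define a random measure $\nu$ on $[0,\infty)$, depending on $X$ and of total mass $T$, by
$$\int\phi\,d\nu=\frac1{2m}\sum_kE'\big[\Delta_k^2\,\phi(|\Delta_k|)\big].$$
Put
$$R=\int\min(1,r)\,\nu(dr),\qquad R_z=\nu\big([\,|F-z|,\infty)\big).$$
Thus $R_z$ is the mass of the jumps that are long enough to reach the level $z$.

If $0\le S\le T$, then $ST=S+SW\le S+\frac12ST+\frac12W^2$. Therefore
$$S^2\le ST\le2S+W^2.$$
Apply this with $S=R$. Apply it also with $S=\int\min(1,r^2)\,\nu(dr)$, for which $R^2\le ST$ by Cauchy–Schwarz. We obtain
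$$ER\le L_3,\qquad ER^2\le E[RT]\le2L_3+V,\qquad ER^2\le2L_4+V.\tag{10}$$

The next lemma is what produces $L_3$, rather than $\sqrt{L_4}$, in the Kolmogorov distance. The clipped test function comes from the concentration inequality approach to Stein's method [CGS]. Here its width is the size of a jump. This controls only the jumps shorter than that one, and a symmetrization recovers the others.

**Lemma 7.** *For every $z\in\mathbb R$, $\;ER_z+ER_z^2\le C(L_3+V)$.*

*Proof.* Write $[x]_r=\max(-r,\min(x,r))$. For $a\in[0,1]$ put
$$\Psi(x,a)=a^2[x-z]_{2a}-2a^3[x]_1.$$
This function has three properties.

* (a) $x\Psi(x,a)\le4a^3$. Indeed, $|\Psi|\le4a^3$ everywhere, and $x\Psi\le0$ when $|x|\ge1$.
* (b) $y\big(\Psi(x+y,a)-\Psi(x,a)\big)\ge a^2y^2\mathbf 1\{|x-z|\le a,\ |y|\le a\}-2a^3y^2$. This holds because clipping is nondecreasing and 1-Lipschitz.
* (c) $|\Psi(x,\tilde a)-\Psi(x,a)|\le4|\tilde a^3-a^3|$. This holds because $|\partial_a\Psi|\le12a^2$.

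*Step 1: integration by parts.* Fix $k$, and put $\Delta=\Delta_k$ and $a=\min(1,|\Delta|)$. Freeze $X_k'$, so that $\Delta$ and $a$ are functions of $X$. Apply (7), resampling from a further independent copy $X''$, and then average over $X_k'$. This gives
$$E[F\Psi(F,a)]=\mathcal E(F,\Psi(F,a)).$$

Suppose that replacing $X_l$ by $X_l''$ changes $(F,a)$ to $(F+y,\tilde a)$. We split the increment of $\Psi$ by changing its first argument and then its second, and apply (b) and (c). For the second part we use
$$|y|\,|\tilde a^3-a^3|\le y^2(\tilde a^3+a^3)+\tfrac12(\tilde a^{3/2}-a^{3/2})^2.$$
Exchanging $X_l$ and $X_l''$ shows that $E[y^2\tilde a^3]=E[y^2a^3]$. Summing over $l$ and using (a), we get
$$E\big[a^2\mathbf 1\{|F-z|\le a\}\,\nu([0,a])\big]\le4Ea^3+10E[a^3T]+2\mathcal E(a^{3/2},a^{3/2}).\tag{11}$$

*Step 2: the energy term.* We use the Stroock–Varopoulos argument. Let $\phi(x)=\min(1,|x|)^{3/2}$ and $\beta(x)=\operatorname{sgn}(x)\min(1,x^2)$. Then $(\phi')^2=\frac98\beta'$ almost everywhere. By Cauchy–Schwarz,
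$$(\phi(y)-\phi(x))^2\le\tfrac98(y-x)(\beta(y)-\beta(x)).$$
Hence $\mathcal E(a^{3/2},a^{3/2})\le-\frac98E[\beta(\Delta)A\Delta]$.

With $X_k'$ frozen, $F^{(k)}-E_kF\in\mathcal H_{m-1}$, while $F-E_kF\in\mathcal H_m$. Therefore
$$-A\Delta=\Delta-\tfrac1m(F^{(k)}-E_kF).$$
Since $\beta$ is odd, exchanging $X_k$ and $X_k'$ gives $E[\beta(\Delta)(F^{(k)}-E_kF)]=\frac12E[\Delta\beta(\Delta)]\ge0$. Thus
$$\mathcal E(a^{3/2},a^{3/2})\le\tfrac98E[\Delta\beta(\Delta)]\le\tfrac98E|\Delta|^3.$$

*Step 3: symmetrization.* Restrict the left side of (11) to $\{|\Delta|\le1\}$, sum over $k$, and divide by $2m$. Since $a^3\le\Delta^2\min(1,|\Delta|)$, we obtain
$$E\iint\mathbf 1\{\max(|F-z|,s)\le r\le1\}\,\nu(dr)\nu(ds)\le7L_3+10E[RT].$$
By the symmetry of $\nu\otimes\nu$,
$$TR_z\le\iint\mathbf 1\{|F-z|\le\max(r,s)\}\,\nu(dr)\nu(ds)\le2\iint\mathbf 1\{\max(|F-z|,s)\le r\}\,\nu(dr)\nu(ds).$$
The region $r>1$ contributes at most $2RT$ to the right side. By (10),
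$$E[TR_z]\le14L_3+22E[RT]\le58L_3+22V.$$

Finally, $R_z^2\le TR_z$ and $R_z\le2TR_z+2W^2$. The second inequality is clear if $T\ge\frac12$, and otherwise $R_z\le\frac12\le2W^2$. ∎

## 4. Comparison with the Ornstein–Uhlenbeck semigroup

Let $\mathcal Lu=u''-xu'$, with semigroup $P_tu(x)=Eu(e^{-t}x+\sqrt{1-e^{-2t}}N)$. Suppose that $u'$ is Lipschitz, and fix a bounded Borel version of $u''$. Taylor's formula and $AF=-F$ give the approximate chain rule
$$A(u(F))=(\mathcal Lu)(F)+Wu''(F)+r_u,\tag{12}$$
where
$$r_u=\frac1m\sum_kE'\Big[\Delta_k^2\int_0^1(1-s)\big(u''(F+s\Delta_k)-u''(F)\big)\,ds\Big].$$

The square root in (1) comes from bounding $E[g(F)W]$ by $\|g\|_\infty\|W\|_2$. We do better by using that the spectrum of $-A$ on $W$ lies in $(0,2)$, where the only eigenvalue of $-\mathcal L$ is 1. A related use of the spectrum of $\mathcal L$, for diffusions, appears in [MPS]. The argument below allows jumps and needs only four moments.

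**Lemma 8.** *Let $u'$ be Lipschitz, let $Q=W$ or $Q=AW$, and put*
$$B=\sup_{t>0}\|W\,(P_tu'')(F)\|_2+\|u''\|_\infty\|R\|_2.$$
*Then*
$$\big|E[u(F)Q]-Eu'(N)\,E[FQ]\big|\le C\ell_m\sqrt V\,B\le C\ell_m\|u''\|_\infty\Theta.$$

*Proof.* Write $Q=\sum_{j=1}^{2m-1}b_j\lambda_jU_j$ with $|b_j|\le2$. Put
$$Q_t=e^{-tA}Q=\sum_je^{tj/m}b_j\lambda_jU_j.$$
Then $e^{-2t}\|Q_t\|_2\le2\omega(t)$, where
$$\omega(t)^2=\sum_{j=1}^{2m-1}\lambda_j^2e^{-4\lambda_jt}V_j.$$

Let $u_t=P_tu$ and $\psi(t)=E[u_t(F)Q_t]$. Both $u_t$ and $\mathcal Lu_t$ grow at most quadratically, uniformly in $t$, so we may differentiate under the expectation. By self-adjointness and (12),
$$\psi'(t)=E\big[\big((\mathcal Lu_t)(F)-A(u_t(F))\big)Q_t\big]=-E\big[(Wu_t''(F)+r_{u_t})Q_t\big].$$

We have $u_t''=e^{-2t}P_tu''$. By Gaussian integration by parts, the Lipschitz constant of $P_tu''$ is at most $(e^{2t}-1)^{-1/2}\|u''\|_\infty\le t^{-1/2}\|u''\|_\infty$. Hence
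$$|r_{u_t}|\le e^{-2t}(2+t^{-1/2})\|u''\|_\infty R,\qquad |\psi'(t)|\le2(2+t^{-1/2})B\,\omega(t).$$

On $[0,1]$ we use $\omega\le\sqrt V$. On $[1,\infty)$ we use Cauchy–Schwarz and $2\lambda_j\ge1/m$:
$$\Big(\int_1^\infty\omega\,dt\Big)^2\le\int_1^\infty\frac{e^{-t/m}}t\,dt\cdot\sum_jV_j\int_0^\infty t\lambda_j^2e^{-2\lambda_jt}\,dt\le\frac{\ell_m^2V}4.$$
Thus $\int_0^\infty|\psi'|\,dt\le C\ell_m\sqrt V\,B$.

It remains to find the limit of $\psi$. We have
$$u_t(x)=u_t(0)+e^{-t}(P_tu')(0)\,x+O(e^{-2t}\|u''\|_\infty x^2).$$
Also $EQ_t=0$, $E[FQ_t]=e^tE[FQ]$, and $e^{-2t}\|Q_t\|_2\to0$. Since $F\in L^4$, it follows that $\psi(t)\to Eu'(N)\,E[FQ]$. This proves the first inequality. The second follows from $EW^2\le V$ and (10). ∎

## 5. Proofs of the theorems

### Stein's equation

Let
$$f_h(x)=e^{x^2/2}\int_{-\infty}^x(h(y)-Eh(N))e^{-y^2/2}dy,\qquad \mathcal Sh=xf_h+h-Eh(N).$$
Thus $\mathcal Sh$ is an everywhere defined version of $f_h'$. Gaussian integration by parts gives
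$$Ef_h(N)=-E[Nh(N)],\qquad E[N\,\mathcal Sh(N)]=-\tfrac13E[H_3(N)h(N)].\tag{13}$$

We use two classical facts [CGS, Lemmas 2.3 and 2.4].

* If $h$ is 1-Lipschitz, then $\|f_h'\|_\infty\le1$ and $\|f_h''\|_\infty\le2$.
* If $h=\mathbf 1_{(-\infty,z]}$, then $xf_h(x)$ increases continuously from $\Phi(z)-1$ to $\Phi(z)$. Hence $\mathcal Sh(x)=h(x)-\pi_z([x,\infty))$ for a probability measure $\pi_z$.

Let $\mathcal C$ consist of two kinds of functions:

* the 1-Lipschitz functions bounded by 1;
* the functions $x\mapsto\mu([x,\infty))$, where $\mu$ is a signed measure of total variation at most 1.

By the two facts and linearity, $\mathcal Sh\in2\mathcal C$ whenever $h\in\mathcal C$ or $h$ is 1-Lipschitz.

If $u''$ is of the first kind, then $|r_u|\le2R$. If it is of the second kind, then $|r_u|\le\int R_z\,|\mu|(dz)$. By (10), Lemma 7 and Jensen's inequality,
$$E|r_u|+Er_u^2\le C(L_3+V)\qquad\text{whenever }u''\in\mathcal C.\tag{14}$$

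### Proof of Theorem 2

We prove every assertion with $\Theta$ in place of $\eta$. This suffices by Lemma 6.

Let $h$ be the indicator of $(-\infty,z]$ or a 1-Lipschitz function, and put $g=\mathcal Sh\in2\mathcal C$. Take expectations in (12) with $u'=f_h$ and $u''=g$. Since $\mathcal Lu=h-Eh(N)$, (14) gives
$$Eh(F)-Eh(N)=-E[g(F)W]+O(L_3+V).\tag{15}$$
In particular, $d_K+d_W\le C(\sqrt V+V+L_3)$. Since $L_3\le\sqrt{L_4}$ and $d_K+d_W\le3$, this yields $d_K+d_W\le C\sqrt\Theta$.

Now apply (12) a second time, with $u'=f_g$ and $u''=\mathcal Sg\in4\mathcal C$. Multiply by $W$ and take expectations. Since $EW=0$,
$$E[u(F)AW]=E[g(F)W]+E[W^2u''(F)]+E[Wr_u].$$
The last two terms are $O(L_3+V)$, by (14) and $EW^2\le V$.

Next apply Lemma 8 with $Q=AW$. We have $E[F\,AW]=-\kappa_3/2$ by Lemma 4. By (13), $Eu'(N)=Ef_g(N)=\frac13E[H_3(N)h(N)]$. Therefore
$$E[g(F)W]=-\frac{\kappa_3}6E[H_3(N)h(N)]+O(\ell_m\Theta+L_3).$$
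Together with (15), this proves (4). Since $|E[H_3(N)h(N)]|\le C$ for these $h$, (5) follows.

For the smooth case, let $f\in C^3$ have bounded third derivative. Apply the trapezoidal rule to $f(F^{(k)})-f(F)$ in the identity $E[Ff(F)]=\mathcal E(F,f(F))$. By exchangeability the main term is $E[Tf'(F)]$, so
$$E[f'(F)-Ff(F)]=-E[f'(F)W]+O(\|f'''\|_\infty L_4).\tag{16}$$

If $\|h^{(4)}\|_\infty\le1$, the standard formula $f_h=-\int_0^\infty e^{-t}P_th'\,dt$ gives $\|f_h'''\|_\infty\le\frac14$. Use (16) with $f=f_h$, and then Lemma 8 with $u=f_h'$ and $Q=W$. By (13), $Ef_h''(N)=E[Nf_h'(N)]=-\frac13E[H_3(N)h(N)]$. This gives (4) with error $C\ell_m\Theta$. ∎

### Proof of Theorem 3

By Lemma 6, $0\le\Theta\le33\kappa_4$, so the preceding proof applies with $\kappa_4$ in place of $\eta$. For the test functions defining $\zeta$, we have $|E[H_3(N)h(N)]|=|Eh'''(N)|\le2$. This gives the upper bound in (6). The choices $h=x^3/6$ and $h=x^4/24$ give the lower bound.

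For Poisson chaos we use Zheng's martingale core theorem [Z2]. It shows that every $F\in L^4$ in the $m$-th Poisson chaos is an $L^4$ limit of finite linear combinations of products $\prod_iC_{r_i}(Z_i;\theta_i)$ with $\sum_ir_i=m$. Here the $Z_i$ are independent Poisson variables with means $\theta_i$, and the Charlier polynomials are defined by $\sum_rC_r(x;\theta)t^r/r!=(1+t)^xe^{-\theta t}$. It suffices to treat such combinations.

Replace each Poisson($\theta$) variable by a sum $S=\xi_1+\dots+\xi_n$ of independent Bernoulli variables of mean $p=\theta/n$. Replace $C_r/r!$ by the coefficient of $t^r$ in
$$\prod_{j=1}^n(1+t(\xi_j-p))=(1+(1-p)t)^S(1-pt)^{n-S}.$$
This coefficient is a Rademacher chaos of order $r$. As a polynomial in $S$, it converges coefficientwise to $C_r/r!$.

We thus obtain Rademacher chaoses of order $m$, with success probabilities tending to 0, that converge in law and in all moments. After normalization, (6) passes to the limit for each test function. ∎

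### Proof of Theorem 1

We use hypercontractivity [O, Chapter 10]: if all $p_k\in[b,1-b]$, every polynomial $G$ of degree at most $d$ satisfies
$$\|G\|_6\le(\sqrt5\,b^{-1/3})^d\|G\|_2.$$
Recall that $|\Delta_k|\le|D_kF|/\sqrt{p_kq_k}$ and $\|D_kF\|_2^2=\tau_k$. Also $R\le\frac1{2m}\sum_kE'|\Delta_k|^3$. Hence
$$L_3+L_4+\|R\|_2\le K_b^m\Lambda.\tag{17}$$
Since $\delta\le\Lambda$, (2) follows from (5) after enlarging $K_b$.

We turn to (3). Put $d=\min(d_K,d_W)$, and let $K$ denote constants depending only on $m$ and $b$. Since $W$ has degree less than $2m$, hypercontractivity gives
$$V\le K,\qquad\|W(1+|F|)\|_2\le K\sqrt V.\tag{18}$$

Fix a smooth, even, compactly supported function $\chi$ equal to 1 on $[-1,1]$. For $M\ge1$ put
$$f(x)=\tfrac13x^3\chi(x/M),\qquad h=f'-xf,\qquad u=f'-x^2.$$
The function $h$ is smooth and compactly supported, and $Eh(N)=0$. Therefore $|Eh(F)|\le C_Md$, where $C_M$ depends only on $M$.

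By scaling, $\|f'''\|_\infty\le C$. Using (16) and $E[F^2W]=v$, we get
$$v\le C_Md+|E[u(F)W]|+CL_4.$$

The function $u$ is even, so $Eu'(N)=0$. Its second derivative is bounded by $C$ and vanishes on $[-M,M]$. Hence $|u''(x)|\le C|x|/M$, and so $|P_tu''(x)|\le C(1+|x|)/M$. The first inequality of Lemma 8, together with (17) and (18), gives
$$|E[u(F)W]|\le K(V/M+\Lambda).$$
Consequently,
$$\frac V{2m}\le v\le C_Md+\frac{KV}M+K\Lambda,$$
where $K$ does not depend on $M$. Choosing $M=\max(1,4mK)$ yields $V\le C_{m,b}(d+\Lambda)$. By (8) and (17),
$$|\kappa_4|\le3v+\tfrac12L_4\le C_{m,b}(d+\Lambda).$$

Finally, apply (4) to one fixed compactly supported 1-Lipschitz function $h_0$ with $E[H_3(N)h_0(N)]\ne0$. This gives
$$|\kappa_3|\le C(d+\ell_m\eta+L_3)\le C_{m,b}(d+\Lambda),$$
which completes the proof of (3). ∎

## 6. Sharpness

Let $S_{ij}$ be independent normalized sums of $M$ fair signs each, and put
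$$F=n^{-1/2}\sum_{j=1}^n\prod_{i=1}^mS_{ij}.$$
Then
$$\kappa_3=0,\qquad\kappa_4=\frac{(3-2/M)^m-3}n,\qquad\tau_*=\frac1{nM},\qquad\Lambda=\frac m{\sqrt{nM}}.$$

**The gain over (1) can be quadratic.** Fix $m\ge2$ and take $M=n^2$. Theorem 1 shows that $d_K$ and $d_W$ are both of exact order $1/n$. Any bound containing $\sqrt{|\kappa_4|}$ gives at best $n^{-1/2}$.

**The term $\Lambda$ is needed, with an exponential coefficient.** Take $M=2$. Then $F$ is supported on the lattice $2^{m/2}n^{-1/2}\mathbb Z$. Hence $d_K\ge c\,2^{m/2}n^{-1/2}$ for $n\ge2^m$, with $c>0$ absolute. On the other hand, $\kappa_4=(2^m-3)/n$ and $\Lambda=m/\sqrt{2n}$. Letting $n\to\infty$ shows that the exponent $3/2$ in $\Lambda$ cannot be increased. It also shows that the coefficient of $\Lambda$ in (2) must be at least $c\,2^{m/2}/m$.

**The square root in Theorem 3 is needed for $d_K$.** Take instead $S_{ij}=(Y_{ij}-\tilde Y_{ij})/\sqrt2$, built from independent standardized Rademacher variables with a fixed $p\le1/(16m)$. Then $\kappa_3=0$ and $\kappa_4$ is of order $1/n$. The same lattice argument gives $d_K\ge c_{m,p}\,n^{-1/2}$.

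I do not know whether the factor $\ell_m$ is necessary, or whether the threshold $1/(16m)$ can be made independent of $m$.
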